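\documentclass[12pt,reqno]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GRT}{\mathrm{GRT}_1}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
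\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}
\title[Motivic relations at roots of unity]{Motivic relations and finite multiple harmonic $q$-series at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M32, 11R18, 16T25}
\keywords{finite multiple harmonic $q$-series, roots of unity, Kaneko--Zagier conjecture, Yang--Baxter equation}
\begin{abstract}
Identities among finite multiple harmonic $q$-series at roots of unity specialize to relations among finite and symmetric multiple zeta values. We prove that, when the numerators of the series may vary, the relations obtained in this way are exactly the motivic ones. Hence, modulo negligible terms, these series span a space of exactly the dimension that Zagier conjectured for finite multiple zeta values. We also show that all motivic relations follow from the harmonic product, reversal, and one identity derived from the Yang--Baxter equation.
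\end{abstract}
\maketitle

\section{Introduction}

Put $\zeta_N\coloneqq e^{2\pi i/N}$. To an index $\bk=(k_1,\dots,k_r)\in(\ZZ_{>0})^r$ of weight $\wt(\bk)\coloneqq k_1+\cdots+k_r$ we attach the numbers
\[
\ol z_N(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r<N}\prod_{i=1}^r\frac{\zeta_N^{(k_i-1)n_i}}{(1-\zeta_N^{n_i})^{k_i}},\qquad z_N(\bk)\coloneqq(1-\zeta_N)^{\wt(\bk)}\ol z_N(\bk).
\]
Bachmann, Takeyama, and Tasaka \cite{btt} found two specializations of these numbers. The reductions of $z_p(\bk)$ modulo $1-\zeta_p$, for primes $p$, form the finite multiple zeta value (FMZV)
\[
\zeta_{\cA}(\bk)\coloneqq\Biggl(\sum_{0<n_1<\cdots<n_r<p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\Biggr)_p\in\prod_p\mathbb F_p\Big/\bigoplus_p\mathbb F_p.
\]
The real part of $\lim_{N\to\infty}z_N(\bk)$ represents the symmetric multiple zeta value (SMZV)
\begin{equation}\label{eq:smzv}
\zeta_{\cS}(\bk)\coloneqq\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}\zeta(k_1,\dots,k_i)\zeta(k_r,\dots,k_{i+1})\bmod\zeta(2),
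\end{equation}
where $\zeta(\bk)$ is the shuffle-regularized multiple zeta value. Kaneko and Zagier \cite{kz} conjectured that FMZVs and SMZVs satisfy the same relations. Zagier conjectured that the FMZVs of weight $k$ span a space of dimension $d_{k-3}$, where
\[
\sum_{k\geq0}d_{k-3}X^k=\frac1{1-X^3-X^5-X^7-\cdots}.
\]

One identity at roots of unity therefore proves a relation on both sides of the Kaneko--Zagier conjecture. This has been carried out for several families, such as the duality \cite{btt}, the cyclic sum formula \cite{tt}, and, by Maesaka \cite{m}, Hirose's analogue \cite{h1} of the linear Kawashima relations. In this paper, we determine all relations that arise in this way.

Let $\cH=\bigoplus_k\cH_k$ be the $\QQ$-vector space with basis the indices, graded by weight and equipped with the harmonic product $*$. Functions of indices are extended linearly. If $\Phi_{\mathrm{KZ}}$ is the Knizhnik--Zamolodchikov associator, then $\zeta(\bk)$ is the coefficient of $yx^{k_1-1}\cdots yx^{k_r-1}$ in $\Phi_{\mathrm{KZ}}(y,-x)$. For $g$ in Drinfeld's group $\GRT$ \cite{d}, let $\zeta^g(\bk)$ be the same coefficient in $g(y,-x)$, and define $\zeta^g_{\cS}(\bk)$ as the sum in \eqref{eq:smzv} with $\zeta^g$ in place of $\zeta$. We set
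\[
\cR_k\coloneqq\{w\in\cH_k\mid \zeta_{\cS}^g(w)=0\text{ for all }g\in\GRT(\CC)\}.
\]
We use the following recent results. The first is the Deligne--Drinfeld conjecture.

\begin{Thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(OpenAI \cite{o}; see also Hirose \cite{h3} and Willwacher \cite{w})} The graded Lie algebra $\grt$ of $\GRT$ is free on one generator in each odd weight $\geq3$.
\item \textup{(Seki \cite[Theorem F]{s1}, with Furusho \cite{f2}; compare Yasuda \cite{y})} The functions $g\mapsto\zeta^g_{\cS}(\bk)$ span the coordinate ring of $\GRT$, and $\dim\cH_k/\cR_k=d_{k-3}$.
\end{enumerate}
\end{Thm}

By (1) and Brown's theorem \cite{br}, this coordinate ring is the algebra of motivic multiple zeta values modulo $\zeta(2)$. We therefore call the elements of $\cR_k$ \emph{motivic relations}. They hold for SMZVs. They also hold for FMZVs, by the $p$-adic work of Akagi--Hirose--Yasuda, Jarossay, and others (see \cite{s1,s2}). Conjecturally, there are no other relations.

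The computations of Takeyama and Tasaka \cite{tt} show that the sums $z_N$ alone miss a relation in weight $5$. They proposed to admit other powers of $\zeta_N^{n_i}$ in the numerators, and found evidence that this suffices up to weight $5$. We formulate their proposal as follows. For an \emph{extended index} $\bl=(l_1,\dots,l_r)\in(\ZZ_{\geq0})^r$ and a primitive $N$-th root of unity $\xi$, let
\[
S(\bl;\xi)\coloneqq\sum_{0<n_1<\cdots<n_r<N}\prod_{i=1}^r\frac1{(1-\xi^{n_i})^{l_i}},\qquad\wt(\bl)\coloneqq\sum_{i=1}^r\max(l_i,1).
\]
Those of weight $\leq k$ span the same space as the variants of $\ol z_N(\bk)$ with $\wt(\bk)\leq k$ and numerators $\xi^{s_in_i}$, $0\leq s_i\leq k_i$. Let $\cN_k$ be the $\QQ$-span of the extended indices of weight $<k$ and of those of weight $k$ that contain a zero. We call its elements \emph{negligible}. Indeed, for $w'\in\cN_k$ and large $p$, the number $(1-\zeta_p)^kS(w';\zeta_p)$ vanishes modulo $1-\zeta_p$ term by term. Our main result is the following.

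\begin{Thm}\label{thm:main}
For $k\geq1$ and $w\in\cH_k$, the following are equivalent.
\begin{enumerate}
\item[(i)] $w$ is a motivic relation.
\item[(ii)] There is $w'\in\cN_k$ such that $\ol z_N(w)=S(w';\zeta_N)$ for every $N\geq1$.
\item[(iii)] There is $w'\in\cN_k$ such that $\ol z_p(w)=S(w';\zeta_p)$ for all large primes $p$.
\end{enumerate}
\end{Thm}

The Kaneko--Zagier conjecture itself remains open. However, Theorem \ref{thm:main} establishes the structure that it predicts at the level of roots of unity, without any transcendence hypothesis.

\begin{Cor}
Let $\mathcal Q_k$ be the $\QQ$-span of the sequences $(S(\bl;\zeta_N))_{N\geq1}$ with $\wt(\bl)\leq k$, modulo the sequences coming from $\cN_k$. Then $\bigoplus_k\mathcal Q_k$ is isomorphic to the algebra of motivic multiple zeta values modulo $\zeta(2)$, and
\[
\dim_{\QQ}\mathcal Q_k=d_{k-3}.
\]
In particular, Zagier's dimension conjecture holds in weight $k$ if and only if every relation among FMZVs of weight $k$ satisfies \textup{(ii)}.
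\end{Cor}

The identities in (ii) are constructed explicitly. By a \emph{series} in a graded algebra we mean an expression $R(s)=1+\sum_{k\geq1}r_ks^{-k}$ with $\deg r_k=k$. We put
\[
\ol R(s)\coloneqq R(-s)^{-1},\qquad Z(R)\coloneqq\sum_{\bk}\bk\otimes r_{k_1}\cdots r_{k_r},
\]
where $\bk$ runs over all indices, including the empty one. The first tensor factors are multiplied by $*$. Let $F$ be the free $\QQ$-algebra on the coefficients $a_k,b_k$ of two series $A,B$. By partial fractions (Lemma \ref{lem:factor}), there is a unique series $\theta$ of operators on $F$ such that $\theta(u)$ is an algebra homomorphism and
\begin{equation}\label{eq:theta}
\theta(u)\bigl(A(u+v)B(v)\bigr)=B(v)A(u+v).
\end{equation}
We let $A$ and $B$ act on $F$ by left multiplication. Let $\cT=\bigoplus_k\cT_k$ be the ideal of $(\cH,*)$ generated by the coefficients of all words in
\begin{equation}\label{eq:relations}
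Z(A)Z(\ol A)-1\qquad\text{and}\qquad\bigl(Z(A\theta)Z(\ol\theta B)-Z(AB)\bigr)(1).
\end{equation}
The first expression is a form of the reversal relation. We call the second the \emph{triangle relation}. For example, its coefficient of $b_1a_1$ is $(1)*(1)+(2)-(1,1)$, which comes from the identity
\[
S(1;\xi)^2+S(2;\xi)-S(1,1;\xi)=S(1;\xi).
\]

\begin{Thm}\label{thm:triangle}
For every $k\geq1$, the following hold.
\begin{enumerate}
\item Every $w\in\cT_k$ satisfies condition \textup{(ii)} of Theorem \ref{thm:main}.
\item $\dim\cH_k/\cT_k\leq d_{k-3}$.
\end{enumerate}
\end{Thm}

The proof of Theorem \ref{thm:main} will show that this bound is sharp.

\begin{Cor}\label{cor:presentation}
We have $\cT_k=\cR_k$ for all $k$. That is, the harmonic product, reversal, and the triangle relation generate all motivic relations among FMZVs and SMZVs.
\end{Cor}

Seki \cite{s1} gave an algorithm that computes a basis of $\cR_k$ for each $k$. Corollary \ref{cor:presentation} gives generators in closed form, and proves the motivic relations for FMZVs without $p$-adic associators. For $|q|<1$, a different large family of relations was constructed by Hirose \cite{h2}.

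Section 2 proves Theorem \ref{thm:triangle}. It uses the discrete flat connection attached to a solution of the Yang--Baxter equation, as in \cite{fr}, and the refactorization familiar from discrete isomonodromy \cite{bor}. The passage to the pentagon equation is modelled on the twists of \cite{abrr}. Section 3 proves Theorem \ref{thm:main}. There we extend the limit of \cite{btt} to the regime used for quantum modular forms \cite{z}, and combine Bouillot's multitangent functions \cite{bou} with Drinfeld's complex conjugation argument \cite{d}.

\section{Proof of Theorem \ref{thm:triangle}}

Identities between series are read degree by degree, and in each degree they are identities of rational functions. Products are ordered with the running index increasing from left to right.

\subsection{The triangle identity}

Let $E$ be a graded algebra and $\mathbb K$ a field of characteristic zero. For $\Sigma\subset\mathbb K$, we say that $G\in1+\prod_{d>0}E_d\otimes\mathbb K(v)$ is \emph{of type} $\Sigma$ if each component of $G-1$ vanishes at $\infty$ and has no pole outside $\Sigma$.

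\begin{Lem}\label{lem:factor}
Let $p_1,\dots,p_m\in\mathbb K$ be distinct. Every $G$ of type $\{p_1,\dots,p_m\}$ is uniquely a product $G_1\cdots G_m$ with $G_i$ of type $\{p_i\}$. If $\log G$ has coefficients in a graded Lie subalgebra of $E$, then so has each $\log G_i$.
\end{Lem}

\begin{proof}
In degree $d$, the equation expresses the sum of the components of the $G_i$ in terms of $G$ and of components of lower degree. Partial fraction decomposition gives a unique solution. The same induction applies to the logarithms, by the Baker--Campbell--Hausdorff formula.
\end{proof}

Write $B(v)A(u+v)=A'(u+v)B'(v)$ by this lemma, and let $\theta(u)$ send the coefficients of $A,B$ to those of $A',B'$. This is the series in \eqref{eq:theta}. It follows that $(R_{12},R_{13},R_{23})=(\theta,A,B)$ satisfies
\begin{equation}\label{eq:yb}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\end{equation}
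A triple of series satisfying \eqref{eq:yb} is called a \emph{Yang--Baxter triple}.

\begin{Prop}[Triangle identity]\label{prop:triangle}
Let $R_{12}(n)$, $R_{13}(n)$, $R_{23}(n)$, for $0<n<N$, be invertible elements of a ring. Suppose that \eqref{eq:yb} holds for all integers $u,v>0$ with $u+v<N$. Then
\[
\prod_{n=1}^{N-1}R_{13}(n)R_{12}(n)\cdot\prod_{n=1}^{N-1}R_{12}(N-n)^{-1}R_{23}(n)=\prod_{n=1}^{N-1}R_{13}(n)R_{23}(n).
\]
\end{Prop}

\begin{proof}
Consider the lattice points $(u,v)$ with $u,v\geq0$ and $u+v<N$. Label the edge from $(u-1,v)$ to $(u,v)$ by $R_{13}(u+v)R_{12}(u)$, and the edge from $(u,v-1)$ to $(u,v)$ by $R_{13}(u+v)R_{23}(v)$. Reversed edges carry inverse labels. By \eqref{eq:yb}, the product around each unit square is $1$. Hence the product along a path depends only on its endpoints.

The first and third products in the statement belong to the straight paths from $(0,0)$ to $(N-1,0)$ and to $(0,N-1)$. The second belongs to the staircase made of the steps
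\[
(N-n,n-1)\to(N-n-1,n-1)\to(N-n-1,n),
\]
because the two factors $R_{13}(N-1)^{\mp1}$ cancel in each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle} \textup{(1)}]
Consider the graded ring
\[
\QQ[h,f_1,f_2,f_3]\big/\bigl(f_2f_3-f_1f_2-(h-f_1)f_3\bigr).
\]
It has the two specializations
\[
(h,f_1,f_2,f_3)=\Bigl(0,\frac1u,\frac1v,\frac1{u+v}\Bigr),\qquad\Bigl(1,\frac1{1-u},\frac1{1-v},\frac1{1-uv}\Bigr).
\]
Its ideal $(f_2,f_3)$ is spanned over $\QQ[h,f_1]$ by the positive powers of $f_2$ and of $f_3$. Thus the induction in Lemma \ref{lem:factor} gives
\[
\Bigl(1+\sum b_kf_2^k\Bigr)\Bigl(1+\sum a_kf_3^k\Bigr)=\Bigl(1+\sum a_k'f_3^k\Bigr)\Bigl(1+\sum b_k'f_2^k\Bigr),
\]
where the components of $a_k',b_k'$ in $F_{k+d}$ are homogeneous of degree $d$ in $h,f_1$, and are $a_k,b_k$ for $d=0$. The first specialization of the homomorphism $a_k\mapsto a_k'$, $b_k\mapsto b_k'$ is $\theta(u)$. Call the second $\tilde\theta(u)$, and put
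\[
\tilde A(u)\coloneqq1+\sum_k a_k(1-u)^{-k},\qquad\tilde B(u)\coloneqq1+\sum_k b_k(1-u)^{-k}.
\]
For $\xi=\zeta_N$, Proposition \ref{prop:triangle} applies to the operators $\tilde\theta(\xi^n),\tilde A(\xi^n),\tilde B(\xi^n)$. We also have $\prod_n\tilde A(\xi^n)\cdot\prod_n\tilde A(\xi^{-n})^{-1}=1$.

If $f=(1-\xi^n)^{-1}$, then $(1-\xi^{N-n})^{-1}=1-f$. Hence each of the five products in these two identities has the form
\[
\prod_{n=1}^{N-1}\Bigl(1+\sum_{l\geq0}\frac{\tilde r_l}{(1-\xi^n)^l}\Bigr)=\sum_{\bl}S(\bl;\xi)\,\tilde r_{l_1}\cdots\tilde r_{l_r}.
\]
Here $\tilde r_l$ is independent of $N$ and has components only in degrees $\geq\max(l,1)$. For $l\geq1$, its component of degree $l$ is the coefficient of $s^{-l}$ in the corresponding series $R=A\theta$, $\ol\theta B$, $AB$, $A$, or $\ol A$. So, in each degree, the product is obtained by applying $S(\,\cdot\,;\xi)$ to $Z(R)$ plus negligible terms independent of $N$.

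The sums $S$ obey the harmonic product of extended indices. The product of an element of $\cN_k$ with an extended index of weight $\leq k'$ lies in $\cN_{k+k'}$, since merging a zero with another entry lowers the weight. Therefore every $w\in\cT_k$ satisfies $S(w;\zeta_N)=S(w';\zeta_N)$ for some $w'\in\cN_k$ and all $N$. Finally, $\ol z_N(w)-S(w;\zeta_N)$ is a fixed combination of sums of lower weight, because $\xi^{(l-1)n}(1-\xi^n)^{-l}=f(f-1)^{l-1}$.
\end{proof}

\subsection{Algebraic setup}

Let $W\coloneqq\QQ\langle y_1,y_2,\dots\rangle$ and $Y(s)\coloneqq1+\sum_ky_ks^{-k}$. Write $\log Y(s)=\sum_k\ell_ks^{-k}$. Then $W$ is the enveloping algebra of the free Lie algebra $\fw$ on the $\ell_k$. For $\varphi\in W$ and a series $R$, we denote by $\varphi(R)$ the result of the substitution $y_k\mapsto r_k$. We put
\[
\ol\varphi\coloneqq\varphi(\ol Y),\qquad\varphi[v]\coloneqq\varphi\bigl(Y(\,\cdot+v)\bigr)\in W[v],
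\]
where $Y(s+v)$ is re-expanded in powers of $s^{-1}$ and $v$ has weight $1$. Thus $\varphi[v]=e^{v\partial}\varphi$, where $\partial$ is the derivation of $W$ with $\partial Y=dY/ds$.

For a Yang--Baxter triple, put $R_{ji}\coloneqq\ol{R_{ij}}$. Then \eqref{eq:yb} holds for every ordering of the three labels. Let $t_{ij}=t_{ji}$ be the coefficient of $s^{-1}$ in $R_{ij}$. Expanding \eqref{eq:yb} at $v=\infty$, we find
\begin{equation}\label{eq:commute}
[R_{12}(u),t_{13}+t_{23}]=0.
\end{equation}
In particular, $t_{12}+t_{13}+t_{23}$ commutes with each $t_{ij}$.

Let $\fp$ be the graded Lie algebra generated by the coefficients of the $\log R_{ij}$, subject to \eqref{eq:yb}. It carries the universal Yang--Baxter triple, and the symmetric group acts on it by permuting the labels. \emph{Deleting} a label $i$ means setting $R_{ij}=1$ for all $j$; this defines a homomorphism $\fp\to\fw$. Let $\ff\subset\fp$ be the subalgebra generated by the coefficients $\alpha_k,\beta_k$ of $\alpha\coloneqq\log R_{13}$ and $\beta\coloneqq\log R_{23}$.

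\begin{Lem}\label{lem:fiber}
The Lie algebra $\ff$ is free on the $\alpha_k,\beta_k$, and it is the kernel of deleting $3$. For the action of $\fp$ on $F$ given by $(\theta,A,B)$, the map $\ff\to F$, $\varphi\mapsto\varphi\cdot1$, is injective.
\end{Lem}

\begin{proof}
The $\alpha_k,\beta_k$ act by left multiplication by free generators of $F$. This gives freeness and injectivity. By \eqref{eq:yb}, the conjugates of $R_{13}(u+v)$ and $R_{23}(v)$ by $R_{12}(u)$ are the two factors of $R_{23}(v)R_{13}(u+v)$ in Lemma \ref{lem:factor}. Their logarithms have coefficients in $\ff$, so $\ff$ is an ideal. The quotient $\fp/\ff$ is generated by the coefficients of $\log R_{12}$, which are sent to free generators of $\fw$ when $3$ is deleted.
\end{proof}

Let $\mathcal E_k$ be the space of linear forms on $\cH_k$ that vanish on $\cT_k$ and on products of elements of positive weight. We identify $\ep\in\mathcal E_k$ with $\sum_{\bk}\ep(\bk)y_{k_1}\cdots y_{k_r}\in W$. The harmonic product is dual to the coproduct $Y\mapsto Y\otimes Y$, so $\ep$ is primitive and lies in $\fw$. Applying $\ep$ to \eqref{eq:relations} and using Lemma \ref{lem:fiber}, we obtain
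\begin{equation}\label{eq:lin}
\ol\ep=-\ep,\qquad\ep(R_{13}R_{12})+\ep(R_{21}R_{23})=\ep(R_{13}R_{23})\quad\text{in }\fp.
\end{equation}
We fix such an $\ep$ and construct from it an element of $\grt$.

Take commuting variables $s_1,s_2,s_3$, and put $u=s_1-s_2$ and $v=s_2-s_3$. The shifted series $R_{ij}(\,\cdot+s_i-s_j)$ again form a Yang--Baxter triple. For $\varphi\in\fw$, let
\[
\varphi_{i,j},\quad\varphi_{ij,m},\quad\varphi_{m,ij}\ \in\fp[u,v]
\]
be the values of $\varphi$ at the shifted series $R_{ij}$, $R_{im}R_{jm}$, $R_{mj}R_{mi}$, respectively. Note that $\varphi_{j,i}=\ol\varphi_{i,j}$ and $\varphi_{m,ij}=\ol\varphi_{ij,m}$. Let $\Ad_{ij}=\Ad_{ji}^{-1}$ be conjugation by $R_{ij}(s_i-s_j)$. By \eqref{eq:yb},
\begin{equation}\label{eq:swap}
\Ad_{ij}\varphi_{ij,m}=\varphi_{ji,m},\qquad\Ad_{ij}\varphi_{m,ij}=\varphi_{m,ji}.
\end{equation}
Unless stated otherwise, we expand in Laurent series in $v^{-1}$ whose coefficients are polynomials in $u$, and $\equiv$ means equality modulo $O(v^{-2})$. By \eqref{eq:commute},
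\begin{equation}\label{eq:inert}
\Ad_{13}\Ad_{23}\varphi_{1,2}\equiv\varphi_{1,2}.
\end{equation}
Using \eqref{eq:lin} for the orderings $123$ and $213$, together with \eqref{eq:swap}, we get
\[
\ep_{12,3}-\ep_{1,23}=\ep_{2,31}=\Ad_{13}\ep_{2,13}=\Ad_{13}(\ep_{21,3}-\Ad_{23}\ep_{1,23}).
\]
Hence
\begin{equation}\label{eq:key}
\ep_{12,3}-\Ad_{13}\ep_{21,3}\equiv(1-\Ad_{13}\Ad_{23})(\ep_{1,23}-\ep_{1,2}).
\end{equation}
By Lemma \ref{lem:fiber}, $\ep_{1,23}-\ep_{1,2}$ has coefficients in $\ff$.

\subsection{Construction of a twist}

\begin{Lem}\label{lem:abelian}
We have $\ep\in[\fw,\fw]$. In particular, $\mathcal E_1=\mathcal E_2=0$.
\end{Lem}

\begin{proof}
Since $\ol{\ell_j}=(-1)^{j+1}\ell_j$ and $\ol\ep=-\ep$, only brackets of length $r$ with $k+r$ odd occur in $\ep$. We may thus assume that $k$ is even and that $\ep=c\ell_k$ modulo brackets of length $\geq3$. We compute in $\fp$ modulo such brackets; their intersection with $\ff$ is $[\ff,[\ff,\ff]]$, because $[\fp,\ff]\subset[\ff,\ff]$ by the proof of Lemma \ref{lem:fiber}. Put $\gamma\coloneqq\log R_{12}$. By \eqref{eq:lin}, $c$ annihilates the coefficient of $s^{-k}$ in
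\begin{equation}\label{eq:three}
[\gamma(s),\alpha(s)]+[\gamma(-s),\beta(s)]+[\alpha(s),\beta(s)].
\end{equation}
Equation \eqref{eq:yb} reads $[\gamma(u),\alpha(u+v)+\beta(v)]=-[\alpha(u+v),\beta(v)]$, and
\[
\frac1{(u+v)v^{k-1}}=-\frac1{u^{k-1}(u+v)}+\sum_{m=0}^{k-2}\frac{(-1)^m}{u^{m+1}v^{k-1-m}}.
\]
Separating the two poles in $v$, we see that $[\alpha_1,\beta_{k-1}]s^{-k}$ occurs in the three terms of \eqref{eq:three} with coefficients $1$, $k-1$, and $1$. Thus $(k+1)c=0$.
\end{proof}

From now on $k\geq3$. We shall use the fact that the centralizer of a free generator of a free Lie algebra is the line that it spans.

\begin{Lem}\label{lem:twist}
There is $J\in\fw$ of weight $k$ such that $\ep=J-\ol J$ and $\ol J[v]\equiv\Ad_{Y(v)}J[v]$.
\end{Lem}

\begin{proof}
Let $|\cdot|$ be the projection $W\to W/[W,W]$. We first show that $X=\ep[v]$ satisfies
\begin{equation}\label{eq:trace}
\bigl|(Y(v)-1)^mX\bigr|=O(v^{-m-2})\qquad\text{for all }m\geq0.
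\end{equation}
For $R\in1+v^{-1}M_n(\CC)[[v^{-1}]]$, let $\tau_m(R)$ be the trace of $(Y(v)-1)^m\ep[v]$ at $Y=R$, taken modulo $O(v^{-m-2})$. Since $\ff$ is free, we may substitute arbitrary matrix series for $R_{13},R_{23}$ in \eqref{eq:key}. Put $u=0$, multiply by $(R_{13}(v)R_{23}(v)-1)^m$, and take the trace. This gives $\tau_m(R_{13}R_{23})=\tau_m(R_{23}R_{13})$, so $\tau_m$ is invariant under conjugation. If the coefficient of $v^{-1}$ in $R$ has distinct eigenvalues, then $R$ can be conjugated, order by order, to a series with commuting coefficients. Then $\tau_m(R)=0$ by Lemma \ref{lem:abelian}. By density, $\tau_m=0$. Traces of matrices of all sizes separate the elements of $W/[W,W]$, so \eqref{eq:trace} follows.

Now let $X\in\fw((v^{-1}))$ satisfy \eqref{eq:trace} and have leading term $cv^d$ with $d\geq-1$. Then $|y_1^mc|=0$ for all $m$, which implies $c\in[y_1,W]$ (compare \cite{akkn}). Indeed, modulo $[y_1,W]$, the element $c$ is a combination of words $y_1^iw$, where $w$ neither begins nor ends with $y_1$, and for large $m$ the cyclic words $|y_1^{m+i}w|$ are pairwise distinct. The Poincar\'e--Birkhoff--Witt projection $W\to\fw$ commutes with the adjoint action, so $c=[y_1,c']$ with $c'\in\fw$. The series $X+(1-\Ad_{Y(v)})(c'v^{d+1})$ still satisfies \eqref{eq:trace} and has smaller degree. By induction, there is $J(v)\in\fw[v]$, homogeneous of weight $k$, with
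\begin{equation}\label{eq:J}
\ep[v]\equiv(1-\Ad_{Y(v)})J(v).
\end{equation}

If a polynomial $X(v)\in\fw[v]$ satisfies $(1-\Ad_{Y(v)})X\equiv0$, then its leading coefficient commutes with $\ell_1=y_1$. Hence the solutions of weight $j\geq1$ are the multiples of the polynomial part $\kappa_j$ of $v^j\log Y(v)$. The derivation $\nabla\coloneqq d/dv-\partial$ kills $Y(v)$ and $\ep[v]$, so $\nabla J(v)\in\QQ\kappa_{k-1}$. As $\nabla\kappa_k=k\kappa_{k-1}$, exactly one solution of \eqref{eq:J} of weight $k$ is killed by $\nabla$. In other words, exactly one has the form $J[v]$ with $J\in\fw$.

Replacing $Y$ by $\ol Y$ and $v$ by $-v$ in \eqref{eq:J} gives $-\ep[v]\equiv(1-\Ad_{Y(v)}^{-1})\ol J[v]$. This says that $(\ol J+\ep)[v]$ also solves \eqref{eq:J}. By uniqueness, $J=\ol J+\ep$. The last assertion now follows from \eqref{eq:J}.
\end{proof}

By Lemma \ref{lem:twist}, for $\{i,j\}=\{1,2\}$ we have
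\begin{equation}\label{eq:J3}
\Ad_{i3}J_{i,3}\equiv J_{3,i},\qquad\Ad_{i3}\Ad_{j3}J_{ij,3}\equiv J_{3,ij}.
\end{equation}
We consider the coboundary
\[
\Theta_{ijm}\coloneqq J_{i,jm}+J_{j,m}-J_{ij,m}-J_{i,j}.
\]
It vanishes when any label is deleted, so its coefficients lie in $[\ff,\ff]$.

\begin{Prop}\label{prop:associator}
There is a Lie polynomial $\psi$ of degree $k$ in two variables such that $\Theta_{123}=\psi(t_{12},t_{23})$.
\end{Prop}

\begin{proof}
We may assume $\Theta_{123}\neq0$. Write $\Theta_{123}=\sum P_{i,j}u^iv^j$, and let $d$ be its total degree in $u,v$. By symmetry, every $\Theta_{ijm}$ has total degree $d$. Put $a=t_{13}$, $b=t_{23}$, and $P=P_{d,0}$. We derive two equations for the top coefficients.

By \eqref{eq:swap}, \eqref{eq:inert}, and \eqref{eq:J3},
\begin{align*}
\Ad_{23}(J_{1,23}+J_{2,3})&\equiv J_{1,32}+J_{3,2},\\
\Ad_{13}(J_{13,2}+J_{1,3})&\equiv J_{31,2}+J_{3,1},\\
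\Ad_{13}\Ad_{23}(J_{12,3}+J_{1,2})&\equiv J_{3,12}+J_{1,2}.
\end{align*}
These combine to $\Ad_{23}\Theta_{123}+\Ad_{31}\Theta_{312}\equiv\Theta_{132}$. The coefficient of $u^dv^{-1}$ gives
\begin{equation}\label{eq:top1}
[b,P]\in[a,\ff].
\end{equation}

Next, put
\[
X\coloneqq\ep_{1,23}-\ep_{1,2}-J_{12,3}+\Ad_{13}J_{21,3}.
\]
It has coefficients in $\ff$. From \eqref{eq:key}, \eqref{eq:J3}, and $\ep=J-\ol J$ we get $(1-\Ad_{13}\Ad_{23})X\equiv0$. If $X$ had degree $\geq0$ in $v$, its leading coefficient would commute with $a+b$, and so would be a non-zero element of $\QQ[u](a+b)$. This is impossible, because $X$ vanishes when $1$ is deleted. Thus $X=O(v^{-1})$. On the other hand,
\begin{gather*}
\Ad_{32}J_{3,21}\equiv\Ad_{13}J_{21,3},\qquad\Ad_{32}J_{2,1}=J_{2,1}+O(v^{-1}),\\
\Ad_{32}J_{32,1}=J_{23,1},\qquad\Ad_{32}J_{3,2}\equiv J_{2,3},
\end{gather*}
so that $\Theta_{123}+\Ad_{32}\Theta_{321}=X+O(v^{-1})$. Therefore $-\Theta_{321}$ is the polynomial part of $\Ad_{23}\Theta_{123}$ with respect to $v$. Exchanging the labels $1$ and $3$, we see that it is also the polynomial part of $\Ad_{12}\Theta_{123}$ with respect to $u$. Comparing the terms of total degree $d-1$, we obtain
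\begin{equation}\label{eq:top2}
[b,P_{i,j+1}]=[t_{12},P_{i+1,j}]\qquad(i,j\geq0,\ i+j=d-1).
\end{equation}

We now expand the elements of $\ff$ in words in the $\alpha_j,\beta_j$, where $\alpha_1=a$ and $\beta_1=b$. By \eqref{eq:top1}, there is $P'$ with $bP+aP'=Pb+P'a$. This element is invariant under cyclic rotation of words, and all its words begin with $a$ or $b$. Hence $P$ is a Lie polynomial in $a,b$ alone. Moreover, for every word $w$, the words $bw$ and $wb$ have the same coefficient in $P$.

Suppose that $d\geq1$. Since $[t_{12},P]=-[a+b,P]$, equation \eqref{eq:top2} gives $[a,P]\in[b,\ff]$. By the same argument, $aw$ and $wa$ have the same coefficient in $P$. So $P$ is invariant under cyclic rotation. It is also a sum of commutators, hence $P=0$. Now \eqref{eq:top2} shows successively that $P_{d-1,1},\dots,P_{0,d}$ lie in $\QQ b\cap[\ff,\ff]=0$. This contradicts the choice of $d$.

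Thus $d=0$, and $\Theta_{123}=P$ is a Lie polynomial of degree $k$ in $t_{13},t_{23}$. Since $t_{12}+t_{13}+t_{23}$ commutes with the $t_{ij}$, we may replace $t_{13}$ by $-t_{12}-t_{23}$ in it.
\end{proof}

Setting $u=v=0$, we conclude that every Yang--Baxter triple satisfies
\begin{equation}\label{eq:twist}
J(R_{13}R_{12})+J(R_{23})-J(R_{13}R_{23})-J(R_{12})=\psi(t_{12},t_{23}).
\end{equation}

\subsection{The pentagon equation}

\begin{Lem}\label{lem:pentagon}
Let $J\in\fw$ and a Lie polynomial $\psi$, both of weight $k\geq3$, satisfy \eqref{eq:twist} for all Yang--Baxter triples. Then $\psi\in\grt$. Moreover, $\psi=0$ implies $J=0$.
\end{Lem}

\begin{proof}
Let $F'$ be the free algebra on the coefficients of three series $A_1,A_2,A_3$. Let $R_{i4}$ be left multiplication by $A_i$. For $i<j\leq3$, let $R_{ij}$ be the homomorphism that acts as $\theta$ on $(A_i,A_j)$ and fixes the third series. Operators with disjoint labels commute. The labels $i<j<4$ give Yang--Baxter triples by construction. So do the labels $1,2,3$. Indeed, both sides of \eqref{eq:yb} send $A_1(u+v+s)A_2(v+s)A_3(s)$ to the product in the reverse order, and this determines them by Lemma \ref{lem:factor}.

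It follows, by two applications of \eqref{eq:yb} in each case, that
\[
(R_{12},R_{14}R_{13},R_{24}R_{23}),\quad(R_{13}R_{23},R_{14}R_{24},R_{34}),\quad(R_{13}R_{12},R_{14},R_{24}R_{34})
\]
are Yang--Baxter triples. Add the equations \eqref{eq:twist} for the first two of them, and subtract those for the third, for $(R_{12},R_{13},R_{23})$, and for $(R_{23},R_{24},R_{34})$. All terms containing $J$ cancel, and we are left with
\begin{multline*}
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
=\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23})+\psi(t_{23},t_{34}).
\end{multline*}
By \eqref{eq:commute}, the $t_{ij}$ define an action of the infinitesimal braid Lie algebra $\mathfrak t_4$ on $F'$. In $\mathfrak t_4$, the difference of the two sides vanishes when $4$ is deleted, so it is a Lie polynomial in $t_{14},t_{24},t_{34}$. These act by multiplication by free generators of $F'$. Hence the pentagon equation holds in $\mathfrak t_4$. By Furusho's theorem \cite{f1}, a homogeneous Lie polynomial of degree $\geq3$ satisfying the pentagon equation lies in $\grt$.

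For the last assertion, consider the series
\[
R_{12}=1+\frac as,\qquad R_{13}=\Bigl(1+\frac{a+b}s\Bigr)^{-1},\qquad R_{23}=1+\frac bs
\]
in the free algebra $\QQ\langle a,b\rangle$. They satisfy \eqref{eq:yb}, by the identity $U(U+V)^{-1}V=V(U+V)^{-1}U$ with $U=u+a$ and $V=v+b$. We have
\[
R_{13}R_{23}=1-(s+a+b)^{-1}a,\qquad R_{13}R_{12}=1-(s+a+b)^{-1}b.
\]
If $\psi=0$, the words ending in $a$ in \eqref{eq:twist} give $J(R_{13}R_{23})=-J(R_{12})\in\QQ a^k$. The elements $(a+b)^{j-1}a$, $j\geq1$, freely generate a subalgebra. Hence $J\in\QQ y_1^k\cap\fw=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle} \textup{(2)}]
Let $e_k$ be the dimension of $\grt$ in weight $k$. By Lemma \ref{lem:pentagon}, the pairs $(J,\psi)$ satisfying \eqref{eq:twist} form a space of dimension at most $e_k$. For $k\geq3$, every $\ep\in\mathcal E_k$ equals $J-\ol J$ for such a pair. Together with Lemma \ref{lem:abelian}, this gives $\dim\mathcal E_k\leq e_k$ for all $k$. Now $\mathcal E_k$ is dual to the space of indecomposables of weight $k$ in the commutative algebra $\cH/\cT$. So the Hilbert series of $\cH/\cT$ is bounded coefficientwise by $\prod_k(1-X^k)^{-e_k}$. By Theorem \ref{thm:known} (1), this product is $(1-X^3-X^5-\cdots)^{-1}$.
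\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The main task is to show that (iii) implies (i). In this section, limits and estimates of non-commutative power series are taken coefficientwise. The letter $C$ denotes a constant that may depend on the coefficient.

\subsection{The Ihara action and multitangent functions}

We embed $\cW\coloneqq\CC\langle\!\langle y_1,y_2,\dots\rangle\!\rangle$ in $\CC\langle\!\langle x,y\rangle\!\rangle$ by $y_k=yx^{k-1}$, so that $Y(s)=1+y(s-x)^{-1}$. Let $g(x,y)$ be the exponential of a Lie series without linear terms. Write
\[
g=1+xg^x+yg^y,\qquad g^{-1}=1+g_xx+g_yy,
\]
and put
\[
j_+(g)\coloneqq1+yg^y,\qquad j_-(g)\coloneqq1+yg_y.
\]
Since $g^{-1}$ is the antipode of $g$, the series $j_-(g)$ is the image of $j_+(g)$ under the anti-automorphism $\iota$ of $\cW$ with $\iota(y_k)=(-1)^ky_k$.

Let $\rho_g$ be the automorphism $x\mapsto g^{-1}xg$, $y\mapsto y$. It preserves $\cW$. The series $g$ form a pro-unipotent group under the Ihara product $g\circ g'\coloneqq g\rho_g(g')$, and $\rho_{g\circ g'}=\rho_g\rho_{g'}$. Discarding the words that begin with $x$ in $g\circ g'$, and those that end with $x$ in its multiplicative inverse, we find
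\[
j_+(g\circ g')=j_+(g)\rho_g(j_+(g')),\qquad j_-(g\circ g')=\rho_g(j_-(g'))j_-(g).
\]
Hence
\[
g\bullet E\coloneqq j_+(g)\rho_g(E)j_-(g)
\]
defines a linear action on $\cW$. We regard $\GRT(\CC)$ as a subgroup through $g\mapsto g(y,-x)$; our product is opposite to that of \cite{d}. Then
\begin{equation}\label{eq:orbit}
g\bullet1=\sum_{\bk}\zeta_{\cS}^g(\bk)\,y_{k_1}\cdots y_{k_r}.
\end{equation}

Put $\Phi\coloneqq\Phi_{\mathrm{KZ}}(y,-x)$ and
\[
\Pi_+(s)\coloneqq\lim_{M\to\infty}\Bigl(\prod_{n=1}^MY(s+n)\Bigr)M^{-y},\qquad\Pi_-(s)\coloneqq\lim_{M\to\infty}M^y\prod_{n=-M}^{-1}Y(s+n).
\]
Since $(n-1)^yY(s+n)n^{-y}=1+O(n^{-2}\log^Cn)$, and similarly for $\Pi_-$, the limits exist locally uniformly away from the poles. The error is $O(M^{-1}\log^CM)$. The coefficients of $\Psi(s)\coloneqq\Pi_-(s)Y(s)\Pi_+(s)$ are regularized multitangent functions.

Let $p_k\in f\QQ[f]$ be the polynomial for which $p_k\bigl((1-e^{-z})^{-1}\bigr)-z^{-k}$ is regular at $z=0$. It is monic of degree $k$. We define
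\[
T\coloneqq\frac{2\pi iy}{1-e^{-2\pi iy}}+\sum_{k\geq1}(-2\pi i)^ky_k\,p_k(f).
\]
The next lemma is a form of Bouillot's reduction of multitangent functions \cite{bou}; see also \cite{h1,km}.

\begin{Lem}\label{lem:multitangent}
We have $\Pi_+(0)=j_+(\Phi)\Gamma(1+y)^{-1}$ and $\Pi_-(0)=\Gamma(1-y)^{-1}j_-(\Phi)$. For $f=(1-e^{2\pi is})^{-1}$,
\[
\Gamma(1-y)\Psi(s)\Gamma(1+y)=\rho_\Phi(T).
\]
\end{Lem}

\begin{proof}
The first formula is the regularization theorem \cite[Theorem 1]{ikz}, and the second is its image under $\iota$. The Taylor series of $\Pi_\pm(s)$ at $s=0$ are obtained from them by the substitution $x\mapsto X\coloneqq x-s$, which fixes $\Phi$. After this substitution,
\[
j_+(\Phi)=\Phi-X\Phi^x(X,y),\qquad j_-(\Phi)y=y\bigl(\Phi^{-1}-\Phi_x(X,y)X\bigr).
\]
As $Y(s)=1-yX^{-1}$, the polar part of $\Gamma(1-y)\Psi(s)\Gamma(1+y)$ at $s=0$ is
\[
-y\Phi^{-1}X^{-1}\Phi=\rho_\Phi(Y(s))-1.
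\]
This is also the polar part of $\rho_\Phi(T)$.

The function $\Psi$ has period $1$ and poles only at the integers. For non-real $s$, put $L_n\coloneqq\log(s+n+\frac12)$, with the principal branch. Uniformly for $|\mathrm{Im}\,s|\geq2$,
\[
e^{yL_{n-1}}Y(s+n)e^{-yL_n}=1+O\bigl(|s+n|^{-2}\log^C|s+n|\bigr).
\]
Multiplying over $n$, we see that $\Psi(s)\to e^{\pm\pi iy}$ as $\mathrm{Im}\,s\to\mp\infty$. So each coefficient of $\Psi$ is a polynomial in $f$, and $\Psi=e^{\pi iy}$ at $f=0$. Since $\Gamma(1-y)\Gamma(1+y)e^{\pi iy}=2\pi iy/(1-e^{-2\pi iy})$, the lemma follows.
\end{proof}

\subsection{Limits along arithmetic progressions}

Let $\cU\coloneqq\CC\langle\!\langle y_0,y_1,\dots\rangle\!\rangle\supset\cW$, where $y_0$ has weight $1$. We pair extended indices with $\cU$ by taking coefficients. If $G\in\cU$ and $P=1+\sum_{l\geq0}r_lf^l$, where $r_l\in\cU$ has only terms of weight $\geq\max(l,1)$, then $G(P)$ denotes the result of the substitution $y_l\mapsto r_l$. For a root of unity $\xi$ of order $c$, put
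\[
G_\xi\coloneqq\sum_{\bl}S(\bl;\xi)\,y_{l_1}\cdots y_{l_r},\qquad\text{so that}\qquad G_\xi(P)=\prod_{n=1}^{c-1}P\big|_{f=(1-\xi^n)^{-1}}.
\]
Let $I$ be the space of $\QQ$-linear combinations $w$ of extended indices such that $S(w;\zeta_p)=0$ for all large primes $p$. We introduce two closed subspaces of $\cU$:
\begin{itemize}
\item $\cX$ is the weight-adic closure of the $\CC$-span of the $G_\xi$, for all roots of unity $\xi$;
\item $\cC$ is the annihilator of the components of highest weight of all elements of $I$.
\end{itemize}
Both are stable under complex conjugation of the coefficients. Moreover, $\cC$ is graded and contains $1$.

\begin{Prop}\label{prop:limit}
There is $H\in\CC\langle\!\langle y_0,y_1\rangle\!\rangle$, with constant term $1$ and with $-2\pi i$ as the coefficient of $y_0$, such that
\[
K(G)\coloneqq j_+(\Phi)\,G\bigl(H\rho_\Phi(T)\bigr)\,H\,j_-(\Phi)
\]
is a linear automorphism of $\cU$ with $K(\cX)=\cC$.
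\end{Prop}

\begin{proof}
Fix a root of unity $\xi=e^{-2\pi ib/c}$ with $\gcd(b,c)=1$. By Dirichlet's theorem, we may let $p\to\infty$ through primes congruent to $b$ modulo $c$. Put
\[
\nu\coloneqq p/c,\qquad\lambda\coloneqq-2\pi i/\nu,\qquad q\coloneqq e^{2\pi i/\nu}=\zeta_p^c,\qquad M\coloneqq\sqrt\nu.
\]
We consider
\begin{equation}\label{eq:scaled}
\sum_{\bl}\lambda^{\wt(\bl)}S(\bl;q)\,y_{l_1}\cdots y_{l_r}=\prod_{n=1}^{p-1}\Bigl(1+\lambda y_0+\sum_{l\geq1}\frac{\lambda^ly_l}{(1-q^n)^l}\Bigr).
\end{equation}
Let $D_n\geq1/c$ be the distance from $n$ to $\nu\ZZ$. The $n$-th factor is $1+O(D_n^{-1})$, and $\sum_nD_n^{-1}=O(\log\nu)$. Hence all partial products are $O(\log^C\nu)$. Also, changing the factors by amounts of total size $\eta\leq1$ changes the product by $O(\eta\log^C\nu)$.

For $|n-j\nu|\leq M$, the $n$-th factor is $Y(n-j\nu)+O(\nu^{-1})$. So, up to $O(M^{-1}\log^C\nu)$, the product over this range is
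\[
\Pi_+(0)M^y\ \ (j=0),\qquad M^{-y}\Psi(-j\nu)M^y\ \ (0<j<c),\qquad M^{-y}\Pi_-(0)\ \ (j=c).
\]
For $j\nu+M<n<(j+1)\nu-M$, the $n$-th factor differs by $O(D_n^{-2})$ from the ordered exponential of the periodic form
\[
\omega\coloneqq-2\pi i\Bigl(y_0+\frac{y}{1-e^{2\pi it}}\Bigr)dt
\]
over $[(n-1)/\nu,n/\nu]$. So, up to $O(M^{-1}\log^C\nu)$, the product over this range is the ordered exponential over $[\delta,1-\delta]$, where $\delta\coloneqq M/\nu$. The form $\omega$ has simple poles with residue $y$ at $t=0$ and $t=1$. This exponential is therefore $\delta^{-y}H_0\delta^y+O(\delta\log^C\nu)$ for a fixed series
\[
H_0=1-2\pi iy_0-\pi iy_1+\cdots\in\CC\langle\!\langle y_0,y_1\rangle\!\rangle.
\]
Put $H\coloneqq\Gamma(1+y)^{-1}H_0\Gamma(1-y)^{-1}$, which is independent of $\xi$, and $H_\nu\coloneqq\nu^yH\nu^{-y}$. Since $e^{-2\pi ij\nu}=\xi^j$, Lemma \ref{lem:multitangent} shows that \eqref{eq:scaled} equals
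\begin{equation}\label{eq:asymptotic}
j_+(\Phi)\,G_\xi\bigl(H_\nu\rho_\Phi(T)\bigr)\,H_\nu\,j_-(\Phi)+O(\nu^{-1/3}).
\end{equation}

Let $w\in I$ have highest component $w_k$, of weight $k$. By Galois conjugation, $\lambda^kS(w;q)=0$ for large $p$. The components of lower weight contribute $O(\nu^{-1}\log^C\nu)$ to this. So the pairing of $w_k$ with the main term of \eqref{eq:asymptotic} tends to $0$. This pairing is a polynomial in $\log\nu$, and hence vanishes identically. Its constant term is the pairing of $w_k$ with $K(G_\xi)$. We conclude that $K(\cX)\subset\cC$.

Next, we have
\begin{equation}\label{eq:factorK}
K(G)=j_+(\Phi)\,\sigma(L(G))\,j_-(\Phi),\qquad L(G)\coloneqq G\bigl((1+y_0)T\bigr)(1+y_0),
\end{equation}
where $\sigma$ is the substitution $y_0\mapsto H-1$, $y_l\mapsto\rho_\Phi(y_l)$ for $l\geq1$. Modulo terms of higher weight, the substitutions defining $L$ and $\sigma$ multiply each $y_l$ by a non-zero constant, apart from adding a multiple of $y_1$ to the image of $y_0$. Hence $L$, $\sigma$, and $K$ are bijective modulo terms of weight $>k$, for every $k$.

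It remains to compare dimensions modulo terms of weight $>k$. There the codimension of $\cC$ is $\dim I_{\leq k}$, where $I_{\leq k}$ is the space of elements of $I$ of weight $\leq k$. The set of all $G_\xi$ is Galois stable, so the annihilator of $\cX$ is defined over $\QQ$. It is therefore contained in $I_{\leq k}\otimes\CC$. Thus $\cX$ has dimension at least that of $\cC$ in each truncation, and $K(\cX)=\cC$.
\end{proof}

\subsection{Complex conjugation}

\begin{Prop}\label{prop:stable}
The space $\cC_0\coloneqq\cC\cap\cW$ is stable under the action of $\GRT(\CC)$.
\end{Prop}

\begin{proof}
For $G\in\cU$, let $G'$ be obtained by conjugating the coefficients and multiplying the component of weight $k$ by $(-1)^k$. Then $\cC'=\cC$. The coefficients of $T$ in powers of $f$ are fixed by this operation. Put $\Phi'\coloneqq\Phi(-x,-y)$, and let $K'$ be defined like $K$, with $\Phi'$ and $H'$ in place of $\Phi$ and $H$. Since $\cX$ is stable under conjugation, Proposition \ref{prop:limit} shows that $K'$ is also an automorphism with $K'(\cX)=\cC$. It has a factorization \eqref{eq:factorK} with the same map $L$.

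Let $E\in\cW$ and $G\coloneqq L^{-1}(E)$. As $E$ does not involve $y_0$, we have $K(G)=\Phi\bullet E$ and $K'(G)=\Phi'\bullet E$. Therefore
\[
\Phi\bullet E\in\cC_0\iff G\in\cX\iff\Phi'\bullet E\in\cC_0.
\]
So the element $g_0$ defined by $g_0\circ\Phi=\Phi'$ maps $\cC_0$ onto itself.

Both $\Phi$ and $\Phi'$ are associators with the same parameter, so $g_0\in\GRT(\CC)$; see \cite[\S5 and Proposition 6.3]{d}. The stabilizer of $\cC_0$ is a pro-algebraic subgroup of $\GRT(\CC)$. It is stable under rescaling, because $\cC_0$ is graded. Hence its Lie algebra contains every homogeneous component of the logarithm of $g_0$.

The coefficient of $yx^{k-1}$ is additive for the Ihara product, so it vanishes on brackets in $\grt$. For odd $k\geq3$, its value on $g_0$, and thus on the logarithm of $g_0$, is $-2\zeta(k)\neq0$. By Theorem \ref{thm:known} (1), the components of odd weight of this logarithm generate $\grt$. So the stabilizer is the whole group.
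\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:presentation}]
Let $w\in\cH_k$ satisfy (iii). Since $\ol z_N(w)-S(w;\zeta_N)$ is a fixed combination of sums of lower weight, there is $w''\in\cN_k$ with $w+w''\in I$. The component of weight $k$ of $w+w''$ annihilates $\cC$. It differs from $w$ by extended indices containing a zero, and these annihilate $\cW$. Hence $w$ annihilates $\cC_0$. By Proposition \ref{prop:stable}, $\cC_0$ contains $g\bullet1$ for every $g\in\GRT(\CC)$. So \eqref{eq:orbit} gives $w\in\cR_k$.

Combining this with Theorem \ref{thm:triangle} (1), we obtain
\[
\cT_k\subset\{w\text{ satisfying (ii)}\}\subset\{w\text{ satisfying (iii)}\}\subset\cR_k.
\]
The first space has codimension at most $d_{k-3}$ in $\cH_k$, by Theorem \ref{thm:triangle} (2). The last has codimension $d_{k-3}$, by Theorem \ref{thm:known} (2). Therefore all four spaces are equal.
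\end{proof}

\begin{thebibliography}{99}

\bibitem{akkn} A. Alekseev, N. Kawazumi, Y. Kuno, and F. Naef, \emph{The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne problem}, Adv. Math. \textbf{326} (2018), 1--53.

\bibitem{abrr} D. Arnaudon, E. Buffenoir, E. Ragoucy, and Ph. Roche, \emph{Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. \textbf{44} (1998), 201--214.

\bibitem{btt} H. Bachmann, Y. Takeyama, and K. Tasaka, \emph{Cyclotomic analogues of finite multiple zeta values}, Compos. Math. \textbf{154} (2018), 2701--2721.

\bibitem{bor} A. Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. \textbf{160} (2004), 1141--1182.

\bibitem{bou} O. Bouillot, \emph{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014), 148--238.

\bibitem{br} F. Brown, \emph{Mixed Tate motives over $\ZZ$}, Ann. of Math. \textbf{175} (2012), 949--976.

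\bibitem{d} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\ol\QQ/\QQ)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem{fr} I. B. Frenkel and N. Yu. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem{f1} H. Furusho, \emph{Pentagon and hexagon equations}, Ann. of Math. \textbf{171} (2010), 545--556.

\bibitem{f2} H. Furusho, \emph{The pentagon equation and the confluence relations}, Amer. J. Math. \textbf{144} (2022), 873--894.

\bibitem{h1} M. Hirose, \emph{Multitangent functions and symmetric multiple zeta values}, preprint, 2024.

\bibitem{h2} M. Hirose, \emph{Confluence relations for $q$-analogues of multiple zeta values}, arXiv:2609.01458.

\bibitem{h3} M. Hirose, \emph{Confluence relations, Hoffman basis over $\ZZ_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.

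\bibitem{ikz} K. Ihara, M. Kaneko, and D. Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem{kz} M. Kaneko and D. Zagier, \emph{Finite multiple zeta values}, to appear in the proceedings of the 17th MSJ-SI.

\bibitem{km} H. Kawamura and T. Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.

\bibitem{m} T. Maesaka, \emph{An analogue of Hirose's relation for finite multiple harmonic $q$-series at roots of unity}, arXiv:2608.09806.

\bibitem{o} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{s1} S. Seki, \emph{On Zhao's conjectural basis for finite multiple zeta values}, arXiv:2611.18536.

\bibitem{s2} S. Seki, \emph{On the refined Kaneko--Zagier conjecture}, arXiv:2611.24933.

\bibitem{tt} Y. Takeyama and K. Tasaka, \emph{Supercongruences of multiple harmonic $q$-sums and generalized finite/symmetric multiple zeta values}, Kyushu J. Math. \textbf{77} (2023), 75--120.

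\bibitem{w} T. Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\bibitem{y} S. Yasuda, \emph{Finite real multiple zeta values generate the whole space $Z$}, Int. J. Number Theory \textbf{12} (2016), 787--812.

\bibitem{z} D. Zagier, \emph{Quantum modular forms}, Quanta of Maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 659--675.

\end{thebibliography}
\end{document}
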